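\documentclass[11pt]{article}

\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}

\title{Cup products of Birman-Craggs homomorphisms \\ on the Johnson kernel}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}

\def\bar{\overline}
\newcommand\F{\mathbf{F}_2}
\newcommand\Z{\mathbf{Z}}
\newcommand\Q{\mathbf{Q}}
\newcommand\Tgo{\mathcal{I}_{g,1}}
\newcommand\kgo{\mathcal{K}_{g,1}}
\DeclareMathOperator\Sp{Sp}
\DeclareMathOperator\tr{tr}
\DeclareMathOperator\Hom{Hom}
\DeclareMathOperator\End{End}

\begin{document}
\maketitle

\begin{abstract}
The Birman-Craggs-Johnson homomorphism $\sigma$ maps the Johnson kernel $\kgo$ onto a space $B_2$ of Boolean polynomials. Brendle and Farb estimated the rank of $\sigma^*:H^2(B_2,\F)\to H^2(\kgo,\F)$ with an error of order $g^2$. We prove that for every $g\geq 3$ the rank is exactly $\binom{2g^2+g}{2}$, and we find the kernel. Besides the squares, it contains $2g^2+g$ independent quadratic relations among the Birman-Craggs homomorphisms. Dually, abelian cycles of separating twists span the entire image of $\sigma$ in second homology.

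We also give the exact answer for the Torelli group, and we compute the rank for $\kgo$ in each degree $k$ up to $O(g^{2k-3})$.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $\Sigma_{g,1}$ be an oriented surface of genus $g$ with a single boundary circle. Two subgroups of its mapping class group concern us. The {\em Torelli group} $\Tgo$ consists of the classes acting as the identity on $H_{\Z}=H_1(\Sigma_{g,1},\Z)$. Inside it lies the {\em Johnson kernel} $\kgo$, which is generated by the Dehn twists about separating curves. We write $H=H_1(\Sigma_{g,1},\F)$, with intersection form $x\cdot y$.

Over $\Q$, cup products of degree one classes on these groups have been studied in depth. Hain \cite{Hai} found the relations among them for the Torelli group, and Minahan-Putman \cite{MP} have since computed its second rational homology in large genus. Sakasai \cite{Sa} treated the classes on the Johnson kernel that come from the second Johnson homomorphism. Over $\F$ there are further degree one classes, coming from the Rochlin invariant. Their products are the subject of this paper.

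\paragraph{The Birman-Craggs-Johnson homomorphism.}
Johnson \cite{Jo1} assembled the homomorphisms $\Tgo\to\F$ of Birman-Craggs \cite{BC} into a surjection $\sigma:\Tgo\to B_3$, where $B_r$ is the space of Boolean polynomials of degree at most $r$ in $2g$ variables. It restricts to a surjection $\kgo\to B_2$. Throughout we put
$$d=\dim B_2=2g^2+g+1.$$

The main theorem of Brendle-Farb \cite{BF} concerns the images of $H^2(B_2,\F)$ in $H^2(\kgo,\F)$ and in $H^2(\Tgo,\F)$. For $g\geq4$ they use abelian cycles to detect $2g^4+O(g^3)$ dimensions in each, and they leave about $4g^2$ dimensions undecided.\footnote{The leading coefficient is printed as $16$ in the arXiv version of \cite{BF}. It should be read as $2$, since $\dim H^2(B_2,\F)=\binom{d+1}{2}$.} Holden \cite{Ho} has proved analogous lower bounds for the handlebody subgroups. For closed surfaces, Vladimirov \cite{Vl} has shown that $\sigma_*$ is injective on the part of the $k$-th homology of the Torelli group generated by abelian cycles of separating twists, when $2\leq k\leq g-2$. To our knowledge, no relation among the products on $\kgo$ was known beyond the vanishing of squares.

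We determine all the relations in degree two. Modulo squares, an element of $H^2(B_2,\F)$ is an alternating bilinear form on $B_2$. Call a bilinear form $\phi$ on $H$ a {\em Seifert form} if $\phi(x,y)+\phi(y,x)=x\cdot y$. Each Seifert form gives an alternating form on $\wedge^2H$:
\begin{equation}\label{eq:Phi}
\begin{split}
\Phi_\phi(x\wedge y,z\wedge w)={}&(x\cdot z)\phi(y,w)+(x\cdot w)\phi(y,z)+(y\cdot z)\phi(x,w)+(y\cdot w)\phi(x,z)\\
&+(x\cdot z)(y\cdot w)+(x\cdot w)(y\cdot z).
\end{split}
\end{equation}
We regard it as a form on $B_2$ through the isomorphism $B_2/B_1\cong\wedge^2H$. The following is our main result.

\begin{theorem}\label{theorem:main}
Let $g\geq3$. The image of
$$\sigma^*:H^2(B_2,\F)\to H^2(\kgo,\F)$$
has dimension exactly
$$\binom{2g^2+g}{2}=2g^4+2g^3-\tfrac12g^2-\tfrac12g.$$
The kernel contains the squares of degree one classes. Modulo these, it is the span of the forms $\Phi_\phi$, which has dimension $2g^2+g$. Dually, the image of $\sigma_*:H_2(\kgo,\F)\to H_2(B_2,\F)$ is spanned by the images of the abelian cycles given by pairs of disjoint separating twists.
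\end{theorem}

In genus $2$ the dimension is $10$; see \S\ref{section:cohomology}.

Here is a sample relation. Let $\mu_\omega$ be the Birman-Craggs homomorphism of a quadratic form $\omega$, write $\omega+u$ for the form $x\mapsto\omega(x)+u\cdot x$, and put $\mu_{u,v}=\mu_\omega+\mu_{\omega+u}+\mu_{\omega+v}+\mu_{\omega+u+v}$. If $a_i,b_i$ is a symplectic basis, then for every $u\in H$
$$\sum_{i=1}^g\mu_{u,a_i}\cup\mu_{u,b_i}=0\quad\mbox{in }H^2(\kgo,\F).$$
This is the difference of the relations given by $\phi$ and by $\phi(x,y)+(u\cdot x)(u\cdot y)$. The relations also have a purely group-theoretic meaning.

\begin{corollary}\label{cor:commutator}
For $g\geq3$, the group $[\kgo,\kgo]/[\kgo,[\Tgo,\Tgo]]$ is an $\F$-vector space of dimension $2g^2+g$.
\end{corollary}

\paragraph{The Torelli group.}
None of these relations holds on $\Tgo$. To map $\Tgo$ to $B_2$ one must choose a linear projection $r:B_3\to B_2$ that is the identity on $B_2$, but the answer is the same for every choice. The next statement is a short deduction from a theorem of Faes-Massuyeau-Sato \cite{FMS}. We include it to settle the other half of the theorem of \cite{BF}.

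\begin{theorem}\label{theorem:torelli}
Let $g\geq3$. The map $(r\sigma)^*:H^2(B_2,\F)\to H^2(\Tgo,\F)$ is injective, so its image has dimension $\binom{d+1}{2}$. The kernel of $\sigma^*:H^2(B_3,\F)\to H^2(\Tgo,\F)$ has dimension
$$\binom{2g}{3}+\frac{g^2(4g^2-1)}{3}+1.$$
\end{theorem}

\paragraph{Higher degrees.}
In degrees $k\geq3$ we do not obtain the exact rank. We do obtain the coefficients of $g^{2k}$, $g^{2k-1}$ and $g^{2k-2}$.

\begin{theorem}\label{theorem:higher}
Fix $k\geq2$. As $g\to\infty$, the image of $\sigma^*:H^k(B_2,\F)\to H^k(\kgo,\F)$ has dimension
$$\binom dk-2g^2\binom d{k-2}+O(g^{2k-3}).$$
\end{theorem}

\paragraph{Abelian cycles and coboundaries.}
Our lower bound refines the method of \cite{BF}. The new ingredient is the upper bound. It is not enough to evaluate $\Phi_\phi$ on integral cycles, because $H_1(\kgo,\Z)$ has $2$-torsion in large genus \cite{FM}. We instead exhibit $\Phi_\phi$ as a mod $2$ coboundary, using the degree five terms of the Magnus expansion.

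That cup products of one Johnson homomorphism are killed by a later one is a familiar principle; see \cite{Hai,Sa}, and \cite{Ka} for the cochain version. The contraction we use is the one behind the traces of Morita \cite{Mo2} and Enomoto-Satoh \cite{ES}, whose mod $2$ refinements were studied by Faes \cite{Fa}. Our task is to find a functional whose coboundary depends only on $\sigma$. It will be a sum of two functionals with the same error term.

\section{The Birman-Craggs-Johnson homomorphism}

This section fixes notation and collects the results that we quote.

\subsection{Boolean polynomials and Johnson's formula}

Let $\Omega$ be the set of functions $\omega:H\to\F$ with $\omega(x+y)=\omega(x)+\omega(y)+x\cdot y$. For $x\in H$ let $\bar x$ be the function $\omega\mapsto\omega(x)$ on $\Omega$. Then
$$\bar x^2=\bar x,\qquad \bar{x+y}=\bar x+\bar y+x\cdot y .$$
The space $B_r$ is spanned by the products of at most $r$ such functions. For a subspace $U\subset H$, let $B_2(U)$ be the span of the products of at most two functions $\bar u$ with $u\in U$. The rule $\bar x\,\bar y\mapsto x\wedge y$ identifies $B_2/B_1$ with $\wedge^2H$.

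Fix a symplectic basis $a_1,b_1,\dots,a_g,b_g$ of $H$. We call these vectors {\em letters}, say that $a_i$ and $b_i$ have {\em index} $i$, and write $a_i^*=b_i$ and $b_i^*=a_i$. The square-free monomials in the letters of degree at most $r$ form a basis of $B_r$.

The map $\sigma$ is equivariant for the action of the mapping class group, which acts on $B_3$ through its quotient $\Sp(H)$. Suppose that $\gamma$ bounds a subsurface whose homology has symplectic basis $x_1,y_1,\dots,x_h,y_h$. Johnson's formula \cite{Jo1} reads
\begin{equation}\label{eq:johnson}
\sigma(T_\gamma)=\sum_{i=1}^h\bar x_i\,\bar y_i .
\end{equation}

For $g\geq2$ these elements span $B_2$. Indeed, the span contains $\bar a_1\bar b_1$ and $\bar a_1(\bar{b_1+y})$, hence $\bar a_1\bar y$, for each nonzero $y$ orthogonal to $a_1,b_1$. The identity
\begin{equation}\label{eq:one}
\bar a_2+\bar b_2+\bar{a_2+b_2}=1
\end{equation}
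then gives $\bar a_1$. Invariance under $\Sp(H)$ gives all monomials of positive degree, and \eqref{eq:one} gives $1$. The same argument applies to any subsurface of genus at least $2$ with one boundary component.

For $g\geq3$, Johnson \cite{Jo2,Jo3} proved that $\Tgo/\kgo\cong\wedge^3H_{\Z}$, and that $\sigma$ induces isomorphisms
\begin{equation}\label{eq:abel}
H_1(\Tgo,\F)\cong B_3,\qquad \kgo/[\Tgo,\Tgo]\cong B_2 .
\end{equation}

\subsection{Integral lifts and squares}\label{section:squares}

The Birman-Craggs homomorphism $\mu_\omega(f)=\sigma(f)(\omega)$ is the Rochlin invariant of a homology sphere. This sphere is obtained by embedding $\Sigma_{g,1}$ in a Heegaard surface of $S^3$, of larger genus if necessary, and regluing by $f$. Morita \cite{Mo1} proved that its Casson invariant is additive on $\kgo$; see also \cite[\S4]{BF}. So $\mu_\omega|_{\kgo}$ lifts to a homomorphism $\kgo\to\Z$.

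The square of a degree one class is its Bockstein, and evaluations at points of $\Omega$ span the dual space $B_2^*$. Hence $\sigma^*(\ell^2)=0$ in $H^2(\kgo,\F)$ for all $\ell\in B_2^*$.

The ring $H^*(B_2,\F)$ is the symmetric algebra on $B_2^*$, so $\sigma^*$ factors through $\wedge^*B_2^*$. Dually, $\sigma_*$ takes values in the subspace $\wedge^kB_2\subset H_k(B_2,\F)$. A bilinear form $\beta$ on $B_2$ is a $2$-cocycle, and its class in $\wedge^2B_2^*$ is the alternating form $\beta(f,h)+\beta(h,f)$.

\section{Abelian cycles in $H_2(\kgo,\F)$}

\subsection{Abelian cycles}

Twists about pairwise disjoint separating curves $\gamma_1,\dots,\gamma_k$ define a homomorphism $\Z^k\to\kgo$. The image of the fundamental class is an {\em abelian cycle}, and $\sigma_*$ sends it to $\sigma(T_{\gamma_1})\wedge\dots\wedge\sigma(T_{\gamma_k})$. Let $W_k\subset\wedge^kB_2$ be the span of these products. It is invariant under $\Sp(H)$. Put $W=W_2$, and assume $g\geq3$ for the rest of this section.

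\begin{lemma}\label{lemma:orth}
If $x,y\in H$ are linearly independent, then $\bar x\,\bar y\wedge B_2(\{x,y\}^\perp)\subset W$.
\end{lemma}

\begin{proof}
If $x\cdot y=1$, we may assume that $(x,y)=(a_1,b_1)$. Pair the twist about the boundary of the first handle with the separating twists in a disjoint subsurface of genus $g-1\geq2$.

If $x\cdot y=0$, we may assume that $(x,y)=(a_1,a_2)$, so we must treat the monomials $m$ that avoid $b_1$ and $b_2$. If $m$ also avoids $a_1$, apply the first case to both terms of
$$\bar a_1\bar a_2=\bar a_1\bar b_1+\bar a_1(\bar{b_1+a_2}).$$
The case where $m$ avoids $a_2$ is symmetric. The only monomial left is $\bar a_1\bar a_2$, whose product with itself is zero.
\end{proof}

\subsection{Calculations with $\sigma_*$}

\begin{theorem}\label{theorem:lower}
The subspace $W$ contains $B_1\wedge B_2$, and its codimension in $\wedge^2B_2$ is at most $2g^2+g$.
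\end{theorem}

\begin{proof}
We first dispose of the linear terms, and then find a spanning set for the quotient.

\paragraph{Linear terms.}
Let $Y=\{f\in B_2:\bar a_1\wedge f\in W\}$. If $y$ is a letter of index at least $2$, then $\bar a_1=\bar a_1\bar y+\bar a_1(\bar{a_1+y})$. So $Y\supset B_2(\{a_1,y\}^\perp)$ by Lemma~\ref{lemma:orth}. There are at least four choices of $y$, and a given monomial excludes at most two. Thus $Y$ contains every monomial that avoids $b_1$.

Lemma~\ref{lemma:orth} also shows that $W$ contains the four elements
\begin{gather*}
(\bar a_1+\bar a_2)(\bar a_1+\bar a_3)\wedge(\bar b_1+\bar b_2+\bar b_3)\bar a_3,\\
\bar a_i(\bar a_j+\bar a_k)\wedge(\bar b_j+\bar b_k)\bar a_3\qquad(\{i,j,k\}=\{1,2,3\},\ j<k).
\end{gather*}
Expand them, and discard the terms whose two factors involve orthogonal sets of letters, since these lie in $W$. The first element becomes
$$\bar a_1\wedge\bar b_1\bar a_3+\sum_{i\neq j}\bar a_i\bar a_j\wedge\bar b_j\bar a_3,$$
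where $i,j$ range over $\{1,2,3\}$. The other three add up to the sum on the right. Therefore $\bar b_1\bar a_3\in Y$.

The space $Y$ is invariant under the stabilizer of $a_1$. It thus contains $\bar b_1\bar y$ for all nonzero $y\in\{a_1,b_1\}^\perp$, and then $\bar b_1$ by \eqref{eq:one}. It also contains $(\bar b_1+\bar b_3)(\bar a_3+\bar a_1)$, and therefore $\bar a_1\bar b_1$. So $Y=B_2$. The translates of $\bar a_1$ span $B_1$, so $B_1\wedge B_2\subset W$.

Write $[xy|zw]$ for the class of $\bar x\,\bar y\wedge\bar z\,\bar w$ in $Q=\wedge^2B_2/W$. We now know that this symbol is an alternating bilinear function of $x\wedge y$ and $z\wedge w$, and that it vanishes when $\{x,y\}\perp\{z,w\}$. Hence $Q$ is spanned by the symbols $[xy|x^*w]$, where $x,y,w$ are letters and $x\notin\{y,w^*\}$.

\paragraph{Symbols with $y\cdot w=0$.}
Let $x,z\notin\{y,w^*\}$ be letters of distinct indices. Then $\{x+z,y\}\perp\{x^*+z^*,w\}$, and expanding gives $[xy|x^*w]=[zy|z^*w]$. At least two indices occur among the letters outside $\{y,w^*\}$. It follows that
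$$c(y,w):=[xy|x^*w]$$
does not depend on $x$. Exchanging the two factors shows that $c(y,w)=c(w,y)$. So there are at most $\binom{2g+1}{2}-g=2g^2$ such symbols.

\paragraph{Symbols with $w=y^*$.}
Since $[xx^*|x^*x]=0$, it remains to consider $e(x,y)=[xy|x^*y^*]$ for letters of distinct indices. Note that $e(x,y)=e(y,x)=e(x^*,y^*)$. If $x,y,z$ have distinct indices, then $\{x+y,z+x^*\}\perp\{x^*+y^*,z^*+x\}$. Modulo the symbols $c$, this gives
$$e(x,z)+e(y,z)+e(x^*,y)\equiv0.$$
Taking $x=a_1$, we find $e(y,z)\equiv e(a_1,z)+e(a_1,y^*)$. The left side is symmetric in $y$ and $z$, so $e(a_1,y)+e(a_1,y^*)$ is independent of $y$. Modulo the symbols $c$, the space $Q$ is therefore spanned by the $g$ elements $e(a_1,b_2)$ and $e(a_1,a_j)$, $2\leq j\leq g$.
\end{proof}

\section{Relations and the Magnus expansion}

The goal of this section is the matching upper bound.

\begin{theorem}\label{theorem:relation}
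For every Seifert form $\phi$ we have $\sigma^*\Phi_\phi=0$ in $H^2(\kgo,\F)$.
\end{theorem}

\subsection{Seifert forms and traces}

Identify $H\otimes H$ with $\End H$ by $(u\otimes v)z=(v\cdot z)u$. Then $\tr(u\otimes v)=u\cdot v$, and the adjoint $X\mapsto X^*$ exchanges the two tensor factors. Juxtaposition of elements of $\End H$ always means composition.

Identify $\wedge^2H$ with the space of {\em alternating} operators $X+X^*$, by $x\wedge y=x\otimes y+y\otimes x$. The identity $1=\sum a_i\wedge b_i$ is alternating. By \eqref{eq:johnson}, the image of $\sigma(T_\gamma)$ in $\wedge^2H$ is the orthogonal projection $P_\gamma$ onto the homology of the subsurface bounded by $\gamma$.

Fix a Seifert form and write it as $\phi(u,v)=Mu\cdot v=\tr(M(u\otimes v))$, so that $M+M^*=1$. Let $X$ be any operator and let $F,G$ be alternating. Then $XFX^*$ is alternating, and
\begin{gather}
\tr(X^2)=\tr X,\qquad \tr(MX)+\tr(MX^*)=\tr X,\label{eq:tr1}\\
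\tr(FG)=0,\qquad \tr(MFMG)=\tr(MFG).\label{eq:tr2}
\end{gather}
The first identity is $\tr(X^2)=(\tr X)^2$. The second and third follow from $\tr Y=\tr Y^*$. The fourth is the third applied to $MFM^*$ and $G$.

Let $\langle F,G\rangle$ be the symmetric form on $\wedge^2H$ given by the second line of \eqref{eq:Phi}. It satisfies $\langle X+X^*,G\rangle=\tr(XG)$, as one checks for $X=x\otimes y$. In particular, if $P$ is an alternating idempotent then $P=PMP+(PMP)^*$, and so
\begin{equation}\label{eq:half}
\langle P,G\rangle=\tr(MPGP).
\end{equation}
In this notation
$$\Phi_\phi(F,G)=\tr(MFG)+\langle F,G\rangle .$$
If $F=X+X^*$, then \eqref{eq:tr1} and \eqref{eq:tr2} give $\tr(MF^2)=\tr(MF)=\tr X$ and $\langle F,F\rangle=\tr X$. Hence $\Phi_\phi$ is indeed alternating. So is the auxiliary form
$$\theta(F,G)=\tr(MFG)+\tr(MF)\tr(MG).$$
The value $\theta(x\wedge y,z\wedge w)$ is the first line of \eqref{eq:Phi} plus $(x\cdot y)(z\cdot w)$.

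\begin{lemma}\label{lemma:span}
For $g\geq3$, the span of the forms $\Phi_\phi$ has dimension at least $2g^2+g$.
\end{lemma}

\begin{proof}
The Seifert forms make up an affine space over the symmetric forms $s$, which have dimension $2g^2+g$. Let $x,y,w$ be letters, with the index of $x$ different from those of $y$ and $w$. On the pair $(x\wedge y,x^*\wedge w)$, the difference $\Phi_{\phi+s}+\Phi_\phi$ takes the value $s(y,w)+(y\cdot w)s(x,x^*)$. If all these values vanish, then $s$ is a multiple of the intersection form. So the differences span at least $2g^2+g-1$ dimensions. Finally, $\Phi_\phi$ is not in the span of the differences, because for every $\phi$
$$\Phi_\phi(a_1\wedge a_2,b_1\wedge b_2)+\Phi_\phi(b_1\wedge a_2,a_1\wedge b_2)=1.\qedhere$$
\end{proof}

Let $R(F,G)\in H^{\otimes4}$ be the sum of the four cyclic rotations of $F\otimes G$. The next lemma rests on a low degree case of Levine's comparison of trees with derivations \cite{Le}. We prove it directly.

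\begin{lemma}\label{lemma:lambda}
There is a linear map $\lambda:H^{\otimes4}\to\F$ with $\lambda(R(F,G))=\theta(F,G)$ for all $F,G\in\wedge^2H$.
\end{lemma}

\begin{proof}
Both $R$ and $\theta$ are linear maps on $\wedge^2(\wedge^2H)$, so it suffices to show that $\theta$ kills $\ker R$. Grade by multidegree in the letters. In multidegree $x^2yz$ the only basis element is $(x\wedge y)\wedge(x\wedge z)$, and its image contains $y\otimes x\otimes x\otimes z$ with coefficient $1$.

The only other multidegrees are $xyzw$ with four distinct letters. There we have one basis element for each of the three ways of pairing the letters. A word occurs in the image of a pairing unless that pairing matches its first and third letters. So the kernel is spanned by the sum of the three pairings.

It remains to sum $\theta(x\wedge y,z\wedge w)$ over the cyclic permutations of $(y,z,w)$. The terms containing $\phi(x,-)$ cancel in pairs. The rest is the cyclic sum of $(x\cdot y)\bigl(\phi(z,w)+\phi(w,z)+z\cdot w\bigr)$, which is zero.
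\end{proof}

\subsection{A source of coboundaries}

Choose free generators $\xi_i$ of $\pi=\pi_1(\Sigma_{g,1})$, and embed $\pi$ in the completed tensor algebra of $H_{\Z}$ by $\xi_i\mapsto1+[\xi_i]$. The action of the mapping class group on $\pi$ extends to this algebra. Separating twists act trivially on $\pi/[\pi,[\pi,\pi]]$. So for $f\in\kgo$ and $x\in H_{\Z}$ we can write
$$f(x)=x+D_f(x)+(\mbox{a term of degree }4)+E_f(x)+\cdots,$$
where $D_f(x)$ has degree $3$ and $E_f(x)$ has degree $5$. Extend $D_f$ to a derivation. Composing two automorphisms gives
\begin{equation}\label{eq:magnus}
D_{fh}=D_f+D_h,\qquad E_{fh}=E_f+E_h+D_fD_h .
\end{equation}

The map $f\mapsto D_f$ is the second Johnson homomorphism, and it does not depend on the generators. In generators adapted to a separating curve $\gamma$, the twist $T_\gamma$ conjugates those inside $\gamma$ by the boundary loop and fixes the others. We now reduce everything mod $2$. The boundary loop has leading term $P_\gamma\in H\otimes H$, so $D_\gamma:=D_{T_\gamma}$ is given by
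\begin{equation}\label{eq:D}
D_\gamma(x)=P_\gamma\otimes P_\gamma x+P_\gamma x\otimes P_\gamma .
\end{equation}

\begin{lemma}\label{lemma:cob}
Suppose that a linear map $\chi:\Hom(H,H^{\otimes5})\to\F$ satisfies
$$\chi(D_\gamma D_{\gamma'}+D_{\gamma'}D_\gamma)=\Phi_\phi(P_\gamma,P_{\gamma'})$$
for all separating curves $\gamma,\gamma'$. Then $\sigma^*\Phi_\phi=0$.
\end{lemma}

\begin{proof}
Choose a bilinear form $\beta$ on $B_2$ representing $\Phi_\phi$, and consider the cocycle
$$\kappa(f,h)=\beta(\sigma(f),\sigma(h))+\chi(D_fD_h).$$
By \eqref{eq:magnus} the second summand is the coboundary of $f\mapsto\chi(E_f)$, so $\kappa$ represents $\sigma^*\Phi_\phi$.

The cocycle $\kappa$ is pulled back from a bilinear form on the image of $(\sigma,D):\kgo\to B_2\oplus\Hom(H,H^{\otimes3})$. Separating twists generate $\kgo$, so the hypothesis makes this form symmetric. The cohomology class of a symmetric form is a square $\ell^2$, where $\ell$ is a sum of coordinates of $\sigma$ and $D$. All these coordinates lift to homomorphisms $\kgo\to\Z$, by \S\ref{section:squares} and \eqref{eq:magnus}. Hence $\ell^2=0$.
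\end{proof}

\subsection{Proof of Theorem~\ref{theorem:relation}}

Fix two separating curves, with projections $P,P'$ and derivations $D,D'$. Put $A=PP'$, so that $A^*=P'P$. By \eqref{eq:tr1} and \eqref{eq:tr2},
$$\tr A=0,\qquad\tr(MA^*)=\tr(MA),\qquad\tr(MA^{*2})=\tr(MA^2).$$
We will construct functionals $\chi_1,\chi_2$, independent of the curves, with
\begin{align}
\chi_1(DD'+D'D)&=\tr(MA^2)+\langle P,P'\rangle,\label{eq:chi1}\\
\chi_2(DD'+D'D)&=\tr(MA^2)+\tr(MA).\label{eq:chi2}
\end{align}
The theorem then follows from Lemma~\ref{lemma:cob} with $\chi=\chi_1+\chi_2$.

\paragraph{A contraction.}
For a linear map $L:H\to H^{\otimes(n+1)}$, let $C(L)\in H^{\otimes n}$ be the contraction of the input with the last tensor factor. Thus $C(L)=\tr(N)\,t$ if $L(x)=t\otimes Nx$, and $C(L)=t(v)$ if $L(x)=t(x)\otimes v$. Define a bilinear operation $\odot$ by
$$(x_1\otimes x_2)\odot(y_1\otimes y_2)=x_1\otimes y_1\otimes y_2\otimes x_2 .$$
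We claim that for every $N\in\End H$,
\begin{equation}\label{eq:C}
\begin{split}
C(DD'N)={}&D\bigl(\tr(P'N)P'+P'NP'\bigr)+\tr(AN)\,P'\otimes P\\
&+P'\otimes(ANP)+(P'NA)\otimes P+(P'NP)\odot A^*.
\end{split}
\end{equation}
Indeed, letting $D$ act on the first two factors of $D'(Nx)$ contributes $D(C(D'N))$, which is the first term by \eqref{eq:D}. Write $P'=\sum u\otimes v$. Letting $D$ act on the last factor of $D'(x)$ gives
$$P'\otimes P\otimes Ax+P'\otimes Ax\otimes P+\sum P'x\otimes u\otimes P\otimes Pv+\sum P'x\otimes u\otimes Pv\otimes P.$$
Replacing $x$ by $Nx$ and contracting yields the other four terms, in order.

\paragraph{The first functional.}
Take $N=1$ in \eqref{eq:C}, and add the same formula with the two curves exchanged. With brackets denoting commutators in the tensor algebra, we get
$$C(DD'+D'D)=D(P')+D'(P)+[P',PP'P]+[P,P'PP']+A\odot A+A^*\odot A^*.$$
Alternating tensors are Lie elements, and $D,D'$ preserve Lie elements. So the first four terms are Lie elements.

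Writing tensors as words, define $\Delta:H^{\otimes4}\to H^{\otimes4}$ by
$$\Delta(xyzw)=xyzw+yxzw+zxyw+wxyz.$$
This is the $(1,3)$ component of the coproduct of the tensor algebra. It kills Lie elements, because they are primitive. Expanding shows that
$$\Delta(xxyy)=0,\qquad\Delta(xyzw+yxwz+zwxy+wzyx)=R(x\wedge y,z\wedge w).$$
If $A=\sum x_i\otimes y_i$, then $A\odot A+A^*\odot A^*=\sum_{i,j}(x_ix_jy_jy_i+y_iy_jx_jx_i)$. Therefore
$$\Delta C(DD'+D'D)=\sum_{i<j}R(x_i\wedge x_j,y_i\wedge y_j).$$
Set $\chi_1=\lambda\circ\Delta\circ C$, with $\lambda$ as in Lemma~\ref{lemma:lambda}. Then
\begin{align*}
\chi_1(DD'+D'D)&=\sum_{i<j}\theta(x_i\wedge x_j,y_i\wedge y_j)\\
&=\sum_{i\neq j}\bigl((x_i\cdot y_i)\phi(x_j,y_j)+(y_i\cdot x_j)\phi(x_i,y_j)+(y_i\cdot y_j)\phi(x_i,x_j)\bigr).
\end{align*}
The summand vanishes when $i=j$, so the sum equals
$$\tr(A)\tr(MA)+\tr(MA^2)+\tr(MAA^*).$$
Since $\tr A=0$ and $AA^*=PP'P$, equation \eqref{eq:half} gives \eqref{eq:chi1}.

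\paragraph{The second functional.}
Let $\psi(x\otimes y\otimes z\otimes w)=\phi(x,z)\phi(y,w)$, and set $\chi_2(L)=\psi(C(LM))$. For $X,Y\in\End H$ we have
\begin{gather*}
\psi(X\otimes Y)=\tr(MXM^*Y^*),\qquad\psi(X\odot Y)=\tr(MXMY),\\
\psi(D(X))=\tr(M(PX+XP)).
\end{gather*}
The first two formulas are immediate for decomposable tensors. For the third, write $P=\sum u\otimes v=\sum v\otimes u$. Pairing the two outer factors of $D(x)$ by $\phi$ leaves
$$\sum\bigl(\phi(v,Px)+\phi(Px,v)\bigr)u=Px,$$
so $\psi(D(x\otimes y))=\phi(Px,y)+\phi(x,Py)$.

Now apply $\psi$ to \eqref{eq:C} with $N=M$. We have $\psi(D(P'))=\tr A=0$ and $\psi(P'\otimes P)=0$. Taking the adjoint inside one trace, we also have
\begin{align*}
\psi(D(P'MP'))&=\tr(MAMP')+\tr(M^*AM^*P')\\
&=\tr(MA)+\tr(MP'PP')+\tr A\ =\ \tr(MA)+\langle P',P\rangle.
\end{align*}
This is symmetric in the two curves, so it contributes nothing to $\chi_2(DD'+D'D)$.

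For the second line of \eqref{eq:C}, introduce the trilinear function
$$t(X,Y,Z)=\tr(XP'YPZA^*).$$
The three terms of that line contribute $t(M,M^*,M^*)$, $t(M^*,M^*,M)$ and $t(M,M,M)$, where for the middle one we again took the adjoint. Exchanging the curves turns $t(X,Y,Z)$ into $t(Z^*,Y^*,X^*)$. So $D'D$ contributes $t(M,M,M^*)$, $t(M^*,M,M)$ and $t(M^*,M^*,M^*)$.

We have obtained six of the eight terms in the expansion of
$$t(M+M^*,M+M^*,M+M^*)=\tr(A^{*2})=0.$$
Their sum equals the sum of the other two, and therefore
\begin{align*}
\chi_2(DD'+D'D)&=t(M,M^*,M)+t(M^*,M,M^*)\\
&=t(M,1,M)+t(1,M,1)+t(1,M,M)+t(M,M,1).
\end{align*}
By \eqref{eq:tr1} and \eqref{eq:tr2}, these four terms are
\begin{gather*}
\tr(MA^*MA^*)=\tr(MA),\qquad \tr(MA^2),\\
\tr\bigl(MPM(P'PP')\bigr)=\tr(MA^2),\qquad\tr\bigl(MP'M(PP'P)\bigr)=\tr(MA^2).
\end{gather*}
This proves \eqref{eq:chi2}, and with it Theorem~\ref{theorem:relation}.\qed

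\section{Cohomology}\label{section:cohomology}

\paragraph{Proof of Theorem~\ref{theorem:main}.}
Let $W'\subset\wedge^2B_2$ be the common kernel of the forms $\Phi_\phi$. By \S\ref{section:squares} and Theorem~\ref{theorem:relation},
$$W\subset\sigma_*H_2(\kgo,\F)\subset W'.$$
The codimension of $W$ is at most $2g^2+g$ by Theorem~\ref{theorem:lower}, and that of $W'$ is at least $2g^2+g$ by Lemma~\ref{lemma:span}. So the three spaces coincide, and their dimension is $\binom d2-(d-1)=\binom{d-1}2$. The statements about cohomology follow by duality.\qed

\medskip
It follows that the spanning set found in the proof of Theorem~\ref{theorem:lower} is a basis of $Q=\wedge^2B_2/W$.

\paragraph{Proof of Corollary~\ref{cor:commutator}.}
Abelian cycles are integral, so the image of $H_2(\kgo,\Z)$ in $H_2(B_2,\Z)=\wedge^2B_2$ is also $W$. By \eqref{eq:abel}, the kernel of $\sigma|_{\kgo}$ is $[\Tgo,\Tgo]$. The five-term exact sequence now identifies $Q$ with the group in the statement.\qed

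\paragraph{Genus two.}
Let $g=2$ and $\alpha=\bar a_1\bar b_1+\bar a_2\bar b_2$. The map $\kgo\to B_2/\langle\alpha\rangle$ factors through the Torelli group of the closed surface \cite{Jo1}, which is free \cite{Me}. So the image of $\sigma_*$ lies in $\alpha\wedge B_2$. The boundary twist is central and maps to $\alpha$, so the image is all of $\alpha\wedge B_2$. It has dimension $10$ and is again spanned by abelian cycles.

\paragraph{Proof of Theorem~\ref{theorem:torelli}.}
Put $\mathcal I=\Tgo$ and $\Gamma=[\mathcal I,\mathcal I]/[\mathcal I,[\mathcal I,\mathcal I]]$. For $g\geq3$, Faes-Massuyeau-Sato \cite{FMS} prove that $\Gamma$ is torsion-free, and that it is a lattice in
$$\bigl(S^2(\wedge^2H_{\Q})/\wedge^4H_{\Q}\bigr)\oplus\Q,\qquad H_{\Q}=H_{\Z}\otimes\Q.$$
Its rank is therefore $g^2(4g^2-1)/3+1$.

The image of $H_2(\mathcal I,\Z)$ in $\wedge^2H_1(\mathcal I,\Z)$ is the kernel of the commutator map to $\Gamma$, so it contains all the torsion. By \eqref{eq:abel}, the image of $\sigma_*$ then contains $\wedge^2B_2$. A class in the kernel of $(r\sigma)^*$ vanishes on $\wedge^2B_2$, so it is a square $\ell^2$. If $\ell\neq0$, then $\ell r\sigma$ is nonzero on an element of order $2$ in $H_1(\mathcal I,\Z)$. It cannot lift to $\Z/4$, so its square is nonzero. This proves injectivity.

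Next let $N=\ker(\sigma:\mathcal I\to B_3)$. By \eqref{eq:abel}, this is the subgroup generated by the squares, and it contains $[\mathcal I,\mathcal I]$. The five-term exact sequence identifies the cokernel of $H_2(\mathcal I,\F)\to H_2(B_3,\F)$ with $(N/[\mathcal I,N])\otimes\F$. Since $[f,h^2]=[f,h]^2$ in $\Gamma$, the image of $[\mathcal I,N]$ in $\Gamma$ is $2\Gamma$. We obtain an exact sequence of abelian groups
$$0\to\Gamma/2\Gamma\to N/[\mathcal I,N]\to 2H_1(\mathcal I,\Z)\to0 .$$
The last group is free of rank $\binom{2g}3$, so the sequence splits. The dimension formula follows.\qed

\paragraph{Proof of Theorem~\ref{theorem:higher}.}
Define $\partial:\wedge^kB_2\to Q\otimes\wedge^{k-2}B_2$ by summing, over all pairs of factors, the class of that pair in $Q$ tensored with the product of the other factors. The kernel of $\sigma^*$ is an ideal, so Theorem~\ref{theorem:main} gives
$$W_k\subset\sigma_*H_k(\kgo,\F)\subset\ker\partial .$$
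We show that both outer spaces have codimension $2g^2\binom d{k-2}+O(g^{2k-3})$.

Consider $\bar a_1\bar y\wedge\bar b_1\bar w\wedge m$, where $m$ is a product of $k-2$ quadratic monomials, and $y$, $w$ and the letters of $m$ have distinct indices greater than $1$. Its image under $\partial$ is $c(y,w)\otimes m$. These images are linearly independent as $\{y,w\}$ and $m$ vary, and they number $2g^2\binom d{k-2}+O(g^{2k-3})$. This bounds the codimension of $\ker\partial$ from below.

For the other bound we first note that, for large $g$,
\begin{equation}\label{eq:orthk}
B_2(U_1)\wedge\dots\wedge B_2(U_k)\subset W_k
\end{equation}
whenever the $U_i$ are mutually orthogonal of dimension at most $2$. If their sum is direct, Witt's theorem moves them into the homology of disjoint genus $2$ subsurfaces, and \eqref{eq:orthk} follows from \eqref{eq:johnson}. In general, replace each occurrence of a factor $\bar x$ by $\bar{x+z}+\bar z$, with a different $z$ each time. Take these $z$ from a basis of an isotropic subspace that is orthogonal to $\sum U_i$ and meets it trivially. Every term of the expansion then falls under the direct case.

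Call an index {\em low} if it is at most $2k+2$, and {\em high} otherwise. The products of $k$ distinct monomials form a basis of $\wedge^kB_2$. Say that a basis element has a {\em low link} if two different factors contain low letters $x$ and $x^*$. Let $E$ be the span of the basis elements with at most $2k-3$ high letters, counted with multiplicity. Then $\dim E=O(g^{2k-3})$.

Suppose that a basis element has no low link. Match its high indices injectively with low indices that it does not use, and replace each high letter $x$ by $x+x'$, where $x'$ is the matching low letter. The factors now involve mutually orthogonal vectors. By \eqref{eq:orthk}, the original element is congruent mod $W_k$ to a sum of basis elements with fewer high letters. By induction, $\wedge^kB_2/(W_k+E)$ is spanned by the elements
$$\bar x\,\bar y\wedge\bar{x^*}\,\bar w\wedge m,$$
where $x$ is low and the other $2k-2$ letters are high.

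Let $z$ be a low letter whose index differs from that of $x$. Apply the same substitution of high letters to $(\bar x+\bar z)\bar y\wedge(\bar{x^*}+\bar{z^*})\bar w\wedge m$. This shows that it lies in $W_k+E$. So do its two cross terms, which have no low link. Hence the class of the displayed element is independent of $x$. Replacing $x$ by $x^*$ shows that it depends only on $\{y,w\}$ and $m$. The codimension of $W_k$ is thus at most $\binom{2g+1}2\binom d{k-2}+\dim E$, as required.\qed

\paragraph{Further relations.}
The last proof shows that abelian cycles span the image of $\sigma_*$ up to codimension $O(g^{2k-3})$. We have not been able to remove this error for $k\geq3$.

\begin{question}
For $g$ large compared with $k$, is the image of $\sigma_*:H_k(\kgo,\F)\to H_k(B_2,\F)$ equal to $W_k$?
\end{question}

\end{document}
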